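# Quadrics and the Kollár–Larsen problem on symmetric powers

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix an algebraically closed field $\mathbb F$ of characteristic $\ell\ge0$ and a $d$-dimensional space $V$ over it. The groups $SL(V)$ and $Sp(V)$ are irreducible on $\mathrm{Sym}^kV$ whenever $k!\neq0$ in $\mathbb F$. Kollár and Larsen conjectured that for $k\ge4$ very few other closed subgroups are. The question bears on the holonomy of stable vector bundles [BK]. For connected groups the answer is contained in the work of Dynkin [Dyn] and Seitz [Se], and Guralnick and Tiep [GT] settled the general case. Related results on squares and other symmetrizations appear in [MMT] and [MRT]. We give a shorter proof of the Guralnick–Tiep theorem, in a slightly stronger form.

**Theorem 1.1.** *Let $d>4$ and $k\ge4$, and let $G\le GL(V)$ be a Zariski closed subgroup for which $\mathrm{Sym}^kV$ is irreducible. Then $\ell=0$ or $\ell>k$, and $G$ has a normal subgroup $L$ of one of the following kinds.*

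(i) *$L=SL(V)$ or $Sp(V)$.*

(ii) *$\ell>0$, and $L$ is a quotient of $SL_d(q)$, $SU_d(q)$ or $Sp_d(q)$, with $q$ a power of $\ell$.*

(iii) *$k\in\{4,5\}$, and $(d,L)=(6,2J_2)$, $(12,2G_2(4))$ or $(12,6Suz)$.*

*Each of these cases gives rise to examples.*

Theorem 1.1 of [GT] has a fourth, undecided, conclusion: the Monster in characteristic $5$ or $7$. We show that it does not occur.

Most of the proof concerns quadrics. No $G$-orbit lies on a quadric. This gives the reduction to almost simple groups, and it settles the defining characteristic without the classifications of Dynkin and Seitz. Dually, the powers of a quadric with a large stabilizer span too small a submodule of $\mathrm{Sym}^kV$. This gives one inequality for groups of Lie type, valid for both parities of $k$ and of $q$, and with no extension condition to verify. One explicit invariant excludes both the extraspecial normalizers and the symplectic Weil modules. We use these arguments only to reach $d\le250$, so crude estimates suffice, and a divisibility test then removes nearly all remaining candidates. We need no Deligne–Lusztig computations, no branching of spin modules, and no Brauer trees or decomposition matrices for ${}^2E_6(2)$, the Baby Monster or the Monster.

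No result of [GT] is assumed, but several ideas come from there. They are the comparison of a small submodule with an index, the use of dual modules for long root parabolic subgroups, the eigenspaces of a $3$-cycle in §6, and the subgroups chosen for $Th$, $Co_1$ and $Fi_{24}'$. Section 3 is suggested by Kostant's theorem that highest weight orbits are cut out by quadrics. The invariant of §2.3 is known from work on Clifford groups [ZKGG], [GNW]. Studying a small module through an amalgam of $2$-local subgroups goes back to Thompson [Th]; see also [FMOW].

Like [GT], we rely on the classification of finite simple groups and on published results and tables about small representations. Each such fact is stated where it is used. Orders, multipliers and subgroups of simple groups are taken from [Atlas]. A *quadric* is the zero set of a nonzero quadratic form. A module is *orthogonal*, resp. *symplectic*, if it carries a nondegenerate invariant symmetric, resp. alternating, form. We write $U^H$ for fixed points and $D_j=\binom{d+j-1}{j}$.

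## 2. Preliminaries

Throughout, $G$ satisfies the hypothesis of Theorem 1.1. The groups $L$ in that theorem are perfect, so we may assume that $G$ contains the group $Z$ of all scalars. Put $\bar G=G/Z$.

### 2.1. First reductions

**Lemma 2.1.** (i) *$\ell=0$ or $\ell>k$. In particular $\ell\ne2,3$.*

(ii) *A nonempty $G$-stable subset of $V\setminus\{0\}$ lies on no quadric.*

(iii) *A $G$-invariant polynomial $F(v,f)$ of bidegree $(4,4)$ on $V\times V^*$ is a scalar multiple of $f(v)^4$.*

*Proof.* (i) The powers $v^k$ span a submodule, hence all of $\mathrm{Sym}^kV$. If $0<\ell\le k$, the monomial $x_1^{\ell-1}x_2x_3^{k-\ell}$ occurs in none of them, since its multinomial coefficient is $\ell\binom k\ell$.

(ii) The $k$-th powers of the vectors in the subset span $\mathrm{Sym}^kV$. By (i), no nonzero form of degree $k$ vanishes on the subset. Hence no nonzero quadratic form does.

(iii) By (i), the polynomials of bidegree $(k,k)$ form the module $\mathrm{End}(\mathrm{Sym}^kV)$. By Schur's lemma, $F\cdot f(v)^{k-4}$ is a multiple of $f(v)^k$. ∎

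Let $X$ be a finite vector space over $\mathbb F_p$, with $p\ne\ell$. We write $P_X$ for the group of operators on the function space $\mathbb F^X$ generated by scalars, translations, and multiplications by characters of $X$.

**Proposition 2.2.** *One of the following holds.*

(a) *$G$ has a connected semisimple normal subgroup that is irreducible on $V$.*

(b) *$V=\mathbb F^X$ and $P_X\lhd G$, for some $X$.*

(c) *$G$ has a finite quasisimple normal subgroup $L$ that is irreducible on $V$, and $S\le\bar G\le\mathrm{Aut}\,S$ for $S=L/Z(L)$. The $L$-module $V$ is not orthogonal, and*
$$d^8/576<D_4^2\le D_k^2\le|\mathrm{Aut}\,S|.\tag{1}$$

*Proof.* Each of the following lies on a quadric: a proper subspace, the union of the summands of a proper direct decomposition, and the set of pure tensors of a proper tensor decomposition. By Lemma 2.1(ii), $G$ preserves none of these. By Clifford theory, every normal subgroup is therefore scalar or irreducible. If $\bar G$ is infinite, then $G^\circ$ is irreducible, hence reductive, and its derived group gives (a).

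Otherwise let $N/Z$ be a minimal normal subgroup of $\bar G$, so that $N$ is irreducible. If $N/Z$ is an elementary abelian $p$-group, commutation is a nondegenerate alternating form on it. The Stone–von Neumann theorem then gives (b).

If $N/Z$ is nonabelian, then $L=[N,N]$ is a central product of quasisimple groups permuted by $G$. There is only one factor, since $G$ preserves the associated set of pure tensors. Schur's lemma gives $\bar G\le\mathrm{Aut}\,S$. An $L$-invariant quadratic form would be unique up to scalars, so its quadric would be $G$-stable. Finally, $D_k^2\le|\bar G|$ by Burnside's theorem. ∎

The letters $L$ and $S$ refer to case (c) from now on. Since $D_4=169362501$ for $d=251$,
$$d>250\quad\text{implies}\quad|\mathrm{Aut}\,S|>2.8\cdot10^{16}.\tag{2}$$

### 2.2. Powers of a quadric

**Lemma 2.3.** *Let $H\le G$ have finite index $\nu$.*

(i) *Every nonzero $H$-submodule of $\mathrm{Sym}^kV$ has dimension at least $D_k/\nu$.*

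(ii) *Suppose that $H$ fixes a line in $\mathrm{Sym}^2V$, and let $U\ne0$ be an $H$-submodule of $V$. Then $D_k\le\nu$ if $k$ is even, and $D_k\le\nu\dim U$ if $k$ is odd. In both cases $(d+1)^4<120\nu$.*

*Proof.* The $G$-translates of the submodule span $\mathrm{Sym}^kV$, which gives (i). For (ii), let $\phi$ span the line, and apply (i) to $\mathbb F\phi^{k/2}$ or $\phi^{(k-1)/2}U$. For the last claim, take $U=V$ and note that $D_4\ge D_5/d>(d+1)^4/120$. ∎

A subgroup $H_0$ fixes a nonzero vector of $\mathrm{Sym}^2V$ if $V$ has a nonzero $H_0$-submodule that is orthogonal or of the form $U\oplus U^*$. In that case (ii) applies to any $H\rhd H_0$ containing $Z$ with $H/ZH_0$ cyclic.

### 2.3. An invariant of bidegree $(4,4)$

Identify $\mathbb F^X$ with its dual by $\langle f,v\rangle=\sum_xf(x)v(x)$. The polynomial
$$F(v,f)=\frac1{|X|}\sum_{w\in P_X/Z}\langle f,wv\rangle^2\langle f,w^{-1}v\rangle^2$$
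is well defined, and it is invariant under the normalizer of $P_X$. Use the representatives $(wv)(x+y)=\chi(x)v(x)$ and sum over the characters $\chi$. This gives
$$F=\sum_{x_1+x_2+2y=x_3+x_4}v(x_1)v(x_2)v(x_3)v(x_4)\,f(x_1+y)f(x_2+y)f(x_3-y)f(x_4-y).\tag{3}$$

## 3. Defining characteristic

**Theorem 3.1.** *In case* (a), *conclusion* (i) *of Theorem 1.1 holds. In case* (c), *if $S$ is of Lie type in characteristic $\ell$, conclusion* (ii) *holds.*

We use standard highest weight theory [Jtz], [St]. By a highest weight vector we mean one for any Borel subgroup.

**Lemma 3.2.** *Let $\ell\ne2,3$, and let $U$ be a nontrivial simple module for a simply connected semisimple group $\mathcal H$. If its highest weight vectors lie on no quadric, then $\mathcal H$ acts as $SL(U)$ or $Sp(U)$.*

*Proof.* The highest weight vectors of a tensor product are pure tensors. By Steinberg's tensor product theorem, we may thus assume that $\mathcal H$ is simple and that the highest weight $\lambda$ is restricted. Let $v\neq0$ have weight $\lambda$.

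First let $U$ be self-dual, with invariant form $\omega$. Since $\omega(v,v)=0$, the hypothesis forces $\omega$ to be alternating. The quadratic forms $u\mapsto\omega(xu,u)$, for $x\in\mathrm{Lie}\,\mathcal H$, then make up a nonzero $\mathcal H$-stable space. They cannot all vanish at $v$, so $2\lambda$ is a root. Hence $(\mathcal H,\lambda)=(C_r,\varpi_1)$ with $r\ge1$.

Now let $U$ be non-self-dual, so that the Dynkin diagram is simply laced. For a connected subdiagram $J$, let $U_J$ be the sum of the weight spaces with weights in $\lambda-\mathbb NJ$. It is the simple module of highest weight $\lambda$ for the Levi subgroup $\mathcal L_J$ [Jtz, II.2.11]. The orbit of $v$ under the opposite parabolic subgroup is dense in $\mathcal Hv$, and the projection $U\to U_J$ maps it into $\mathcal L_Jv$. So $U_J$ inherits the hypothesis.

By the self-dual case, $(J,\lambda|_J)$ is therefore none of
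$$(A_1,m\varpi_1),\ m\ge2;\qquad(A_r,\varpi_1+\varpi_r),\ r\ge2;\qquad(A_3,\varpi_2);\qquad(D_r,\varpi_1),\ r\ge4.$$
The first two exclusions make $\lambda$ fundamental. The third places it at an end node, and the fourth shows that the diagram has no branch node. Thus $\mathcal H$ acts as $SL(U)$. ∎

*Proof of Theorem 3.1.* In case (a), $G$ permutes the highest weight vectors of the normal subgroup, so Lemmas 2.1(ii) and 3.2 apply.

In case (c), $L$ is a quotient of the group of fixed points of a Steinberg endomorphism of a simply connected simple group $\mathcal H$, and $V$ extends to $\mathcal H$. The fixed space of each Sylow $\ell$-subgroup of $L$ is a highest weight line for $\mathcal H$ [St, §13]. As $G$ permutes these lines, the same two lemmas show that $\mathcal H$ has type $A_{d-1}$ or $C_{d/2}$. ∎

## 4. Cross characteristic

Here $S$ is of Lie type over $\mathbb F_q$, in characteristic $p\ne\ell$. We prove the following.

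**Theorem 4.1.** *In this case $d\le250$.*

### 4.1. The main inequality

**Proposition 4.2.** *Let $Q\le G$ be a finite subgroup, of order invertible in $\mathbb F$, with $N$ conjugates in $G$. Let $E$ be a simple $Q$-module of dimension $e\ge3$, with $r$ conjugates under $N_G(Q)$. Suppose that $E$ and $E^*$ both occur in $V$, and that $E$ is not a symplectic module occurring exactly once. Then*
$$e^4r^3<120N.$$

*Proof.* Put $A=\mathrm{Hom}_Q(E,V)$ and $A'=\mathrm{Hom}_Q(E^*,V)$, and let $m$ be the larger of their dimensions. Then $d\ge erm$. Using dual bases of $E$ and $E^*$, define the bilinear map
$$\beta:A\times A'\to\mathrm{Sym}^2V,\qquad\beta(x,y)=\sum_ix(u_i)\,y(u_i^*).$$
It is nonzero, because either $x,y\ne0$ can be chosen with distinct images, or $E$ is orthogonal and we can take $x=y$.

The stabilizer $H$ of $Q$ and of the isomorphism class of $E$ has index $Nr$ in $G$. It permutes the values of $\beta$, since $\sum u_i\otimes u_i^*$ is $GL(E)$-invariant. Let $j=\lfloor k/2\rfloor$. The powers $\beta(x,y)^j$ span a nonzero $H$-submodule of $\mathrm{Sym}^{2j}V$. This submodule is a linear image of $\mathrm{Sym}^jA\otimes\mathrm{Sym}^jA'$.

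Apply Lemma 2.3(i) to it, first multiplying it by $V$ if $k$ is odd. As $D_{2j}\ge D_{2j+1}/d$, both parities give
$$Nr\ \ge\ \frac{D_{2j+1}}{d\binom{m+j-1}{j}^2}\ =\ \prod_{i=1}^j\frac{d+2i-1}{2(m+i-1)}\cdot\frac{i(d+2i)}{(2i+1)(m+i-1)}.$$
Every fraction in the product is at least $1$, because $d\ge3m$. We may therefore replace $j$ by $2$, which gives $Nr>d^4/(120m^4)\ge(er)^4/120$. ∎

We take for $Q$ a standard Heisenberg subgroup; cf. [LS]. Set aside the families
$$PSL_2,\quad PSU_3,\quad PSp_4,\quad{}^2B_2,\quad{}^2G_2,\quad G_2,\quad{}^2F_4,\quad F_4.\tag{4}$$
In any other group, let $Q$ be the unipotent radical of the normalizer of a long root subgroup. For $Sp_{2n}(q)$ with $q$ even, use the stabilizer of a totally isotropic $2$-space instead. The class of $Q$ is stable under $\mathrm{Aut}\,S$.

Write $|Q:Z(Q)|=e^2$. The nonlinear simple $Q$-modules $E$ have dimension $e$. They correspond bijectively to the characters of $Z(Q)$ that are nontrivial on $[Q,Q]$. Their orbits under the parabolic subgroup have length at least $r_0$, as in Table I.

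**Table I.**

| $S$ | $e$ | order of $Z(Q)$ | $r_0$ |
|---|---|---|---|
| $PSL_n(q)$, $PSU_n(q)$ | $q^{n-2}$ | $q$ | $q-1$ |
| $P\Omega_n^\epsilon(q)$, $n\ge7$ ($q$ odd if $n$ is odd) | $q^{n-4}$ | $q$ | $q-1$ |
| ${}^3D_4(q)$, $E_6^\pm(q)$, $E_7(q)$, $E_8(q)$ | $q^4$, $q^{10}$, $q^{16}$, $q^{28}$ | $q$ | $q-1$ |
| $PSp_{2n}(q)$, $q$ odd | $q^{n-1}$ | $q$ | $(q-1)/2$ |
| $Sp_{2n}(q)$, $q$ even | $q^{2n-4}$ | $q^3$ | $q(q-1)^2/2$ |

The number $N$ is the index of the parabolic subgroup. The order formulas and the table give
$$N<4|Q|\le32e^2r_0.\tag{5}$$

Suppose that $p=2$ and that $S$ is not $PSU_n(q)$ with $n$ odd. Then the root subgroups of $Q/Z(Q)$ fall into pairs under commutation. Together with $Z(Q)$, one from each pair generates an elementary abelian subgroup of index $e$. So $E$ is induced from a character with values $\pm1$, and it is orthogonal.

### 4.2. Weil modules

**Proposition 4.3.** *$V$ is not a Weil module for $Sp_{2n}(q)$, with $q$ odd and $n\ge2$.*

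*Proof.* Up to an automorphism, such a module is the space of functions on $X=\mathbb F_q^n$ with $v(-x)=\epsilon v(x)$, for a sign $\epsilon$. The group $Sp_{2n}(q)$ and its field automorphisms act on $\mathbb F^X$, normalizing $P_X$ and preserving parity. The other automorphisms change the isomorphism class of $V$. Hence (3) restricts to a $G$-invariant polynomial on $V\times V^*$, where $f$ has the same parity as $v$. After changing the signs of $x_3$ and $x_4$, it reads
$$F=\sum_{x\in X^4}\ \prod_{i=1}^4v(x_i)\,f\Big(x_i-\tfrac12(x_1+x_2+x_3+x_4)\Big).$$
Take linearly independent $a,b\in X$. The monomial $v(2a)^3v(2b)$ arises from four positions of $2b$ and sixteen choices of signs. Its coefficient is
$$32\big(f(a+b)^3f(3a-b)+\epsilon f(a-b)^3f(3a+b)\big).$$
This is not a multiple of $f(2a)^3f(2b)$, contrary to Lemma 2.1(iii). ∎

**Proposition 4.4.** *$V$ is not a Weil module for $SU_n(q)$, with $q$ even, $n\ge5$ odd and $(n,q)\ne(5,2)$.*

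*Proof.* Such a module lifts to a complex Weil character $\zeta_n^i$, with $i\in\mathbb Z/(q+1)$, and $d+1\ge(q^n+1)/(q+1)$. By [TZ], $\zeta^i_n$ restricts to $SU_{n-1}(q)$ as $\sum_{j\ne i}\zeta_{n-1}^j$, and $\zeta^{-j}_{n-1}$ is dual to $\zeta^j_{n-1}$.

If $i=0$, the restriction contains a dual pair. Otherwise it contains the self-dual character $\zeta^0_{n-1}$, whose degree is less than $2(q-1)q^{n-3}$. The orthogonal module $E$ attached to $SU_{n-1}(q)$ in §4.1 therefore occurs in $\zeta^0_{n-1}$ exactly once. So $\zeta^0_{n-1}$ is orthogonal.

In both cases $SU_{n-1}(q)$ fixes a nonzero vector in the symmetric square of the lift, and hence in $\mathrm{Sym}^2V$. Its index in $\mathrm{Aut}\,S$ is at most $q^n(q^n+1)$. Lemma 2.3(ii) gives $q^n+1<11(q+1)^2$, which is false. ∎

### 4.3. Proof of Theorem 4.1

Assume that $d>250$. For the families (4), the Landazuri–Seitz bounds [LS] give the following. Their finitely many exceptions violate (2).

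| | $PSL_2$ | $PSU_3$ | $PSp_4$ | ${}^2B_2$ | ${}^2G_2$ | $G_2$ | ${}^2F_4$ | $F_4$ |
|---|---|---|---|---|---|---|---|---|
| $d\ge$ | $\frac{q-1}2$ | $q^2-q$ | $\frac{q^2-1}2$ | $q$ | $q^2-q$ | $q^3-q$ | $q^5$ | $q^8-q^6$ |
| order of $\mathrm{Aut}\,S<$ | $q^4$ | $q^9$ | $q^{11}$ | $q^6$ | $q^8$ | $q^{15}$ | $q^{27}$ | $q^{53}$ |

Together with $d>250$, each column contradicts (1).

Now let $S$ be in Table I. By (2), $e\ge3$, and $p\nmid|Z(L)|$ unless $S={}^2E_6(2)$. So $Q$ lifts canonically to $L$. In the exceptional case we use its preimage $2\times2^{1+20}_+$ in $2.{}^2E_6(2)$, which changes neither $N$ nor the dimension and type of $E$. Some nonlinear $E$ occurs in $V$. By §4.1, the hypothesis of Proposition 4.2 can fail in only two ways.

1) $S=PSp_{2n}(q)$ with $q$ odd and $n\ge3$, and only $(q-1)/2$ nontrivial characters of a long root subgroup occur in $V$. A nontrivial simple module with this property is a Weil module [GMST, §2]. This contradicts Proposition 4.3.

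2) $S=PSU_n(q)$ with $q$ even and $n\ge5$ odd, and $E$ occurs once. Then $\dim[V,t]\le(q-1)q^{n-2}$ for a transvection $t$. Since $n$ conjugates of $t$ generate $S$ [GS], we have $d\le n(q-1)q^{n-2}$. In view of (2), this is less than
$$\frac{(q^n+1)(q^{n-1}-q^2)}{(q+1)(q^2-1)}-1.$$
Every nontrivial simple module of dimension below this bound is a Weil module [GMST, Theorem 2.7]. This contradicts Proposition 4.4.

So Proposition 4.2 applies, and (5) yields $(er_0)^2<3840$, that is, $er_0\le61$. The only group in Table I satisfying both this and (2) is $PSp_8(3)$. For that group $e^4=531441$ exceeds $120N=393600$. ∎

## 5. Extraspecial normalizers

**Theorem 5.1.** *Case* (b) *of Proposition 2.2 does not occur.*

*Proof.* Take $0\ne a\in X$. If $p=2$, the monomial $v(0)^4f(a)^4$ has coefficient $1$ in (3). If $p$ is odd, $v(0)^3v(2a)f(a)^3f(-a)$ has coefficient $4$. Neither monomial occurs in $\langle f,v\rangle^4$, contrary to Lemma 2.1(iii). ∎

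## 6. Alternating groups and their covers

**Theorem 6.1.** *Let $S=\mathsf A_n$ with $n\ge11$. Then $V$ is not a basic spin module, and $d\le250$.*

*Proof.* 1) Let $W$ be the heart of the natural permutation module. The basic spin modules are the restrictions to $2\mathsf A_n<\mathrm{Spin}(W)$ of the spin or half-spin modules, and $2\mathsf A_n$ spans the even Clifford algebra. If $\dim W$ is odd, an odd permutation induces an inner automorphism of $\mathrm{Spin}(W)$. If $\dim W$ is even, it interchanges the two non-isomorphic basic spin modules.

So if $V$ were basic spin, $G$ would lie in the product of $Z$ and the image of $\mathrm{Spin}(W)$. This contradicts Theorem 3.1, applied to that product.

2) Assume that $d>250$. Let $K\lhd K^+$ be the preimages in $L$ of $\mathsf A_{n-2}$ and of the stabilizer $\mathsf S_{n-2}$ of a $2$-set. We claim that every $g\in K$ is $K^+$-conjugate to $g^{-1}$. This holds modulo $Z(L)$. In the double cover, the two lifts of a permutation of odd order have different orders, and the two lifts of any other even permutation are conjugate [HH, Theorem 3.8]. The claim follows.

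A simple $K^+$-submodule $U$ of $V$ is therefore semisimple and self-dual over $K$. Let $t\in K$ be the lift of order $3$ of a $3$-cycle. If $t$ is trivial on $U$, then so is $K$. If not, the two nontrivial eigenspaces of $t$ on $U$ are nonzero and dual over $C_K(t)$. Either way, $C_K(t)$ fixes a nonzero vector of $\mathrm{Sym}^2V$. Its image $3\times\mathsf A_{n-5}$ has index less than $\frac23n^5$ in $\mathsf S_n$. Lemma 2.3(ii) gives
$$d^4<80n^5,\quad\text{and hence}\quad n\ge35.$$

If $L=2\mathsf A_n$, then $L$ contains a central product of $\lfloor n/4\rfloor$ quaternion groups, so $d^4\ge2^{n-3}$. If $L=\mathsf A_n$, then $V$ is not the orthogonal module $W$, so $d\ge n(n-5)/4$ by [Ja, Theorem 7]. For $n\ge35$, both bounds contradict $d^4<80n^5$. ∎

## 7. Sporadic groups

**Theorem 7.1.** *If $S$ is sporadic, then $d\le250$.*

Assume that $d>250$. By (2), $S$ is one of $Ly$, $Th$, $Fi_{23}$, $Co_1$, $J_4$, $Fi_{24}'$, $B$, $M$.

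### 7.1. Groups other than the Monster

For $\ell\ne2,3$, Jansen [Jan] gives the following lower bounds on $d$: $782$ for $Fi_{23}$; $1333$ for $J_4$; $783$ for $Fi_{24}'$ and its cover; $4371$ for $B$; $96256$ for $2B$; and $2480$ for $Ly$ unless $\ell=5$. So (1) excludes $Fi_{23}$, $J_4$ and $2B$. For the four groups below, it forces $k=4$ and the stated conditions.

| $S$ | condition | subgroup | index in $\mathrm{Aut}\,S$ |
|---|---|---|---|
| $Ly$ | $\ell=5$ | $G_2(5)$ | $8835156$ |
| $Th$ | | ${}^3D_4(2){:}3$ | $143127000$ |
| $Co_1$ | $d<470$ | $Co_2$ | $98280$ |
| $Fi_{24}'$ | $d<2490$ | $Fi_{23}$ | $613872$ |

The groups $G_2(5)$, ${}^3D_4(2)$, $Co_2$ and $Fi_{23}$ have trivial multiplier. Under these conditions, all their simple modules of dimension at most $d$ are orthogonal. See [St, §§12–13] for the first group and the tables [JLPW], [HL], [ModAt] for the others. Each index is less than $D_4$, contrary to Lemma 2.3(ii).

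Next let $L=B$, so that $4371\le d<35300$. The subgroup $H=Q.Co_2$, with $Q=2^{1+22}_+$, has index $\nu<1.171\cdot10^{13}$. Let $z$ generate $Z(Q)$. Then $[V,z]=E\otimes A$, where $E$ is the orthogonal $Q$-module of dimension $2048$ and $a=\dim A\le17$. As $Co_2$ has no nontrivial projective representation this small, $H$ stabilizes a copy of $E$, and hence a line in $\mathrm{Sym}^2V$.

Since $D_4>\nu$, Lemma 2.3(ii) shows that $k$ is odd, and that $D_5\le\nu\dim U$ for every nonzero $H$-submodule $U$ of $V$. Thus $\dim U>1100$ always, and the choice $U=E$ gives $d<5000$.

The orbits of $Co_2$ on the nontrivial linear characters of $Q$ have length $2300$ or at least $46575$. One of them occurs in $V$. Otherwise a conjugate $z'\in Q\setminus Z(Q)$ of $z$ would have $\dim[V,z']=1024a\ne\dim[V,z]$. Hence $d=2048+2300+\dim V^Q$. Then $0<\dim V^Q<1100$, a contradiction.

### 7.2. The Monster

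For $S=M$, (1) gives $d<1.3\cdot10^7$. By Proposition 2.2(c), the next result therefore completes the proof of Theorem 7.1. It makes no assumption on symmetric powers.

**Proposition 7.2.** *If $\ell\ne2,3$, every simple $\mathbb FM$-module $V$ of dimension less than $1.6\cdot10^7$ is orthogonal.*

We shall find a vector fixed by $2B$, by applying the following lemma twice.

**Lemma 7.3.** *Let a finite group $\Gamma$ act on a set containing $T=\{1,2,3,4\}$. Suppose that the stabilizer of $T$ induces $\mathsf S_4$ on it, with kernel $K$, and that the pointwise stabilizer $\Gamma_{12}$ is maximal in $\Gamma_1$. Let $R$ be a subgroup inducing $\langle(12),(34)\rangle$ on $T$. Let $\alpha$ and $\sigma$ be the signs of its actions on $\{1,2\}$ and on $T$. Let $U$ be an $\mathbb F\Gamma$-module, with $\ell\ne2,3$, such that*

$(*)$ *$\sigma$ does not occur in $U$, and $\Gamma_{12}$ acts trivially on the $\alpha$-eigenspace of $R$.*

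*If $U^K\ne0$, then $U^R\ne0$. If $R$ and $\Gamma_{12}$ fix a common nonzero vector, then $U^{\Gamma_1}\ne0$.*

*Proof.* The only simple $\mathsf S_4$-modules not containing $\sigma$ are the two summands of the permutation module $\mathbb F^T$. So $U^K$ is a sum of copies of these. Both have nonzero $R$-fixed vectors, which gives the first claim.

A common fixed vector $u\neq0$ lies in $U^K$. By inspection of $\mathbb F^T$, we can write $u=a+(12)a$, with $a\in U^K$ fixed by the stabilizer $\mathsf S_3$ of $1$. Now $a-(12)a$ lies in the $\alpha$-eigenspace, so $\Gamma_{12}$ fixes it. Hence $\Gamma_{12}$ fixes $a$. By maximality, so does $\Gamma_1$. ∎

We use the following standard facts about $M$ and the Leech lattice $\Lambda$; see [CS, Chapters 10 and 29], [GMS] and [Iv].

- For $z_1$ in class $2B$, $C_M(z_1)=Q_1.Co_1$, with $Q_1=2_+^{1+24}$ and $Q_1/\langle z_1\rangle\cong\Lambda/2\Lambda$. Commutation identifies this quotient with its character group. Its nonzero classes form three orbits, of types $2,3,4$ and lengths $98280$, $8386560$, $8292375$.
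- An element $t\in Q_1$ of type $2$ lies in class $2A$. The group $C_M(z_1,t)=C_{Q_1}(t).Co_2$ is maximal in $C_M(t)$, the double cover of $B$.
- An element $z_2\in Q_1$ of type $4$ lies in class $2B$; put $Q_2=O_2(C_M(z_2))$. The normalizer of $\langle z_1,z_2\rangle$ induces $\mathsf S_3$ on it, so $z_1$ and $z_2$ play symmetric roles.
- Choose coordinates with $z_2$ represented by $(8,0^{23})$. The group $Y=Q_1\cap Q_2$ has order $2^{13}$. Its image in $\Lambda/2\Lambda$ is its own orthogonal complement and is spanned by its $552$ classes of type $2$, those of shape $(\pm4^2,0^{22})$. The group $C_{Q_2}(z_1)$ maps onto the group $R=2^{11}$ of sign changes in $Co_1$.
- The conjugacy class of an ordered pair of $2A$-involutions is determined by the class of their product.

*Proof of Proposition 7.2.* Write $V_i(t)$ for the eigenspace of $Q_i$ belonging to $t\in Q_i$.

1) *No character of $Q_1$ of type $3$ or $4$ occurs in $V$.* Suppose that such an orbit $\mathcal O$ occurs. The sum $s=\sum_{\chi\in\mathcal O}\chi(z_2)$ is the same for all $z_2$ of type $4$. Parseval's identity gives $8292375\,s^2\le2^{24}|\mathcal O|$, so $|s|<4200$. Thus more than $4\cdot10^6$ members of $\mathcal O$ are nontrivial on $z_2$. The three nontrivial characters of $\langle z_1,z_2\rangle$ have equal multiplicities, so $\dim[V,z_1]>8\cdot10^6$. Adding $|\mathcal O|$ exceeds the bound on $\dim V$.

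2) *For $t$ of type $2$, the group $C_M(z_1,t)$ acts trivially on $V_1(t)$.* We may assume that $V_1(t)\ne0$ and that $t$ has shape $(2^8,0^{16})$. Its character $\mu$ on $Y$ is nontrivial, and is trivial on $z_1$ and $z_2$.

The characters of $Q_2$ that extend $\mu$ and occur in $V$ have type $2$, by 1). In the coordinates for $Q_2$ they have shape $(\pm2^8,0^{16})$. They are congruent modulo $Y$, so reduction of coordinates modulo $4$ shows that they have the same support. Their common kernel therefore has index at most $2^8$ in $Q_2$, and it acts trivially on $V_1(t)$.

The centralizer of $z_1$ in this kernel has order at least $2^{16}>|Y|$, so it is not contained in $Q_1$. Hence some nonidentity element of $C_M(z_1,t)/C_{Q_1}(t)=Co_2$ acts on $V_1(t)$ as a scalar. By simplicity, $Co_2$ acts trivially.

3) *Two instances of $(*)$.* Let $t\in Y$ be represented by $(4,4,0^{22})$, and take
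$$T=(t,\ tz_1,\ tz_2,\ tz_1z_2).$$
Then $Q_1$ induces $\langle(12),(34)\rangle$ and $Q_2$ induces $\langle(13),(24)\rangle$. The characters $\alpha$ and $\sigma$ of $Q_1$ are those belonging to $t$ and $z_2$. By 1) and 2), Lemma 7.3 applies to $(M,Q_1,V)$. We have $V^{z_1}\ne0$, so either $V^{Q_1}\neq0$ or $0\ne V_1(t)\subseteq V^K$. By the lemma, $V_0=V^{Q_1}$ is nonzero in both cases.

Next let $Co_1$ act on the minimal vectors up to sign, and take
$$T=\big((4,4,0,0),\ (4,-4,0,0),\ (0,0,4,4),\ (0,0,4,-4)\big),$$
with all other coordinates zero. The group $R$ induces $\langle(12),(34)\rangle$, and Conway's element $\xi$ for this tetrad induces $(13)$. The group $\Gamma_{12}=2^{10}{:}M_{22}{:}2$ is maximal in $\Gamma_1=Co_2$. The nontrivial characters of $R$ form two $M_{24}$-orbits, the $276$ duads and the $1771$ sextets. Here $\sigma$ is a sextet, and the duad $\alpha$ is the only nontrivial character fixed by $\Gamma_{12}$.

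We check $(*)$ for $V_0$. By 1), $V_0\subseteq V^Y$ lies in the sum of $V^{Q_2}$ and the $552$ spaces $V_2(y)$, with $y\in Y/\langle z_2\rangle$ of type $2$. The characters belonging to $y$ and $yz_1$ agree on $C_{Q_2}(z_1)$. So at most $276$ nontrivial characters of $R$ occur in $V_0$, and $\sigma$ is not among them.

The group $C_M(z_1,z_2,t)$ maps onto $\Gamma_{12}$, so $y=t$ gives the character $\alpha$. The $\alpha$-eigenspace of $V_0$ thus lies in $V_2(t)\oplus V_2(tz_1)$. By 2), $C_M(z_1,z_2,t)$ acts trivially there.

4) *A fixed vector.* Put $W=V_0^R$. By 3), the $M_{24}$-module $V_0$ is the sum of $W$ and, say, $b$ copies of the permutation module on duads. Let $s_1,s_2\in M_{24}$ have cycle shapes $1^82^8$ and $2^{12}$. They are $Co_1$-conjugate to the sign changes on an octad and on a dodecad. Their $(-1)$-eigenspaces on $V_0$ therefore have dimensions $128b$ and $144b$. On the duad module the dimensions are $120$ and $132$. Hence
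$$\dim[W,s_1]=8b,\qquad\dim[W,s_2]=12b.$$
In particular $W\ne0$, since $V_0\ne0$.

The character tables of $M_{24}$ [Atlas], [JLPW] show that every simple module $U$ satisfies $3\dim[U,s_1]\ge2\dim[U,s_2]$, with equality only in dimensions $1$ and $23$. So a simple submodule of $W$ is a summand of the natural permutation module, and it has a nonzero vector fixed by $M_{22}{:}2$. Lemma 7.3 now gives a nonzero vector of $V_0$ fixed by $Co_2$. Applied again, it gives a nonzero vector of $V$ fixed by $C_M(t)$.

5) *The form.* The same argument applies to $V^*$. We obtain equivariant families of nonzero vectors $a_t\in V$ and $f_t\in V^*$, indexed by the class $2A$. The pairs $(s,t)$ and $(t,s)$ are conjugate, so $f_s(a_t)=f_t(a_s)$. Since the $a_t$ span $V$, the rule $(a_s,a_t)\mapsto f_s(a_t)$ extends to a nonzero invariant symmetric form on $V$. ∎

## 8. Proof of the main theorem

By Lemma 2.1, Proposition 2.2 and Theorems 3.1 and 5.1, we may assume that case (c) holds, with $S$ not of Lie type in characteristic $\ell$. By the classification, (2), and Theorems 4.1, 6.1 and 7.1, we have $d\le250$.

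Hiss and Malle [HM] list all such representations of quasisimple groups, with their indicators. We keep the entries that have $d>4$ and $\ell\ne2,3$, are not orthogonal, and satisfy $D_4^2\le|\mathrm{Aut}\,S|$. We then delete the Weil and basic spin modules excluded by Propositions 4.3 and 4.4 and Theorem 6.1. What remains is Table II; the column $\pi$ is explained below.

**Table II.**

| $d$ | $L$ | $\pi$ | $d$ | $L$ | $\pi$ |
|---|---|---|---|---|---|
| $6$ | $2J_2$, $6PSL_3(4)$, $6_1PSU_4(3)$ | | $27$ | $3\Omega_7(3)$ | $29$ |
| $8$ | $4_1PSL_3(4)$ | $11$ | $28$ | $2Ru$ | $31$ |
| $10$ | $2M_{22}$ | $13$ | $45$ | $3O'N$, $\ell=7$ | |
| $10,11$ | $SU_5(2)$ | $13$ | $60,61$ | $SU_5(3)$ | $31$ |
| $12$ | $2G_2(4)$, $6Suz$ | | $66$ | $3Suz$ | $67$ |
| $15$ | $3_1PSU_4(3)$ | $17$ | $85$ | $SU_8(2)$ | $29$ |
| $18$ | $3J_3$ | $7$ | $182$ | $SU_6(3)$, $PSU_6(3)$ | $23$ |
| $21$ | $SU_6(2)$ | $23$ | | | |

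1) Let $L=3O'N$. Then $\bar G=S$, and $k=4$ by (1). Consider the subgroup $PSL_3(7){:}2$ of index $122760$. Its outer involution takes each simple module in characteristic $7$ to its dual, and the self-dual simple modules of $SL_3(7)$ are orthogonal. So Lemma 2.3(ii) gives $D_4=194580\le122760$, which is false.

2) In every other case, $V|_L$ lifts to a complex module $\tilde V$. As $\bar G/S$ is solvable, Clifford theory shows that the simple $L$-summands of $\mathrm{Sym}^kV$ all have dimension $D_k/s$, for some divisor $s$ of $|\bar G:S|$. Hence $D_k/s$ divides the dimension of every $L$-submodule of $\mathrm{Sym}^k\tilde V$. The character degrees of $L$ divide $|S|$, so
$$D_k\ \text{ divides }\ |\mathrm{Aut}\,S|.\tag{6}$$
Where Table II lists a prime $\pi$, it divides $d(d+1)(d+2)(d+3)$ but not $|\mathrm{Aut}\,S|$, and (1) gives $k<\pi$. Then $\pi$ divides $D_k$, contrary to (6).

3) Now $d=6$ or $12$, and (1) gives $k\le11$. For $6\le k\le11$, the number $D_k$ is divisible by $11$ or $13$ if $d=6$, and by $17$ if $d=12$. So (6) forces $k\in\{4,5\}$.

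It remains to exclude $6PSL_3(4)<6_1PSU_4(3)$. These groups lie in the complex reflection group $G_{34}$, which has an invariant of degree $6$ [ST]. Its partial derivatives of order $6-k$ span a nonzero submodule of $\mathrm{Sym}^k\tilde V$ of dimension at most $21$. The outer automorphisms that preserve the central character of $V$ form a $2$-group. So $D_k/s$ is a multiple of $63$, contradicting 2). Thus conclusion (iii) holds.

4) Finally we exhibit the examples. Let $\ell=0$ or $\ell>k$. The group $Sp(V)$ is transitive on nonzero vectors, so $\mathrm{Sym}^kV$ is generated by a highest weight vector. Being self-dual, it is irreducible for $Sp(V)$, and hence for $SL(V)$. For odd $d$, the same argument applies to $SL(V)$ with the contravariant dual. The weight $k\varpi_1$ is restricted, so Steinberg's restriction theorem gives the examples in (ii).

For (iii), take $\ell=0$. A direct calculation with the character tables in [Atlas], also recorded in [GT], shows that $\mathrm{Sym}^4V$ and $\mathrm{Sym}^5V$ are irreducible. Their degrees are $126$ and $252$ for $2J_2$, and $1365$ and $4368$ for $6Suz$ and $2G_2(4).2$. ∎
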